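\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{tikz}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{coroll}{Corollary}
\newcommand{\Z}{\mathbb{Z}}

\title{Bipartite knots without Seifert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Duzhin and Shkolnikov \cite{DS} that
a proper Alexander ideal of a bipartite knot never contains $1+t$.
\end{abstract}

\section{Problem}

A \textit{clasp} is a full twist of two strands, of either handedness
(Fig.~\ref{fig:clasp}). A knot diagram is \textit{matched} if all its
crossings lie in disjoint clasps, and a knot with such a diagram is
\textit{bipartite}.

\medskip
\textbf{Examples.} Rational knots are bipartite \cite{DS}. So are Montesinos
knots with an even denominator \cite{LL}, and the knot $8_{18}$ \cite{Pav}.
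\medskip

In 1987 Przytycki conjectured that some knots are not bipartite
\cite[Problem 1.60]{Kir}. Duzhin and Shkolnikov \cite{DS} confirmed this by
finding a restriction on the Alexander ideals. They build a special Seifert
surface out of twisted bands, choose a basis of its homology, examine the
linking numbers, and reduce the resulting block matrix to one that depends
only on $t+t^{-1}$. An argument with polynomial division finishes their
proof. We know of no other proof in the literature.

We keep their chord diagram and their intermediate goal, but need no surface.
The matrix comes from adding the two Wirtinger relations at each clasp, and
the last step is done by differentiation.

\section{Clasps and chords}

Take a matched diagram of an oriented knot $K$. As in \cite{DS}, replace each
clasp by two parallel strands with a short \textit{chord} between them. The
diagram becomes an oriented simple closed curve $C$ with disjoint chords
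attached. Call a clasp \textit{left} or \textit{right} according to the side
of $C$ on which its chord lies.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.8cm,thick,>=stealth]
\begin{scope}
 \draw (-0.3,-0.6) -- plot[domain=0:2.85,samples=40] (\x,{-0.6*cos(90*\x)});
 \draw[->] plot[domain=3.15:4,samples=15] (\x,{-0.6*cos(90*\x)}) -- (4.3,-0.6);
 \draw plot[domain=1.15:4,samples=40] (\x,{0.6*cos(90*\x)}) -- (4.3,0.6);
 \draw[<-] (-0.3,0.6) -- plot[domain=0:0.85,samples=15] (\x,{0.6*cos(90*\x)});
 \node at (0,-1) {$a$};  \node at (2,1) {$a$};  \node at (4,-1) {$a'$};
 \node at (4,1) {$b$};   \node at (2,-1) {$b$}; \node at (0,1) {$b'$};
\end{scope}
\node at (5.1,0) {or};
\begin{scope}[shift={(6.2,0)}]
 \draw (-0.3,-0.6) -- plot[domain=0:0.85,samples=15] (\x,{-0.6*cos(90*\x)});
 \draw[->] plot[domain=1.15:4,samples=40] (\x,{-0.6*cos(90*\x)}) -- (4.3,-0.6);
 \draw plot[domain=3.15:4,samples=15] (\x,{0.6*cos(90*\x)}) -- (4.3,0.6);
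 \draw[<-] (-0.3,0.6) -- plot[domain=0:2.85,samples=40] (\x,{0.6*cos(90*\x)});
 \node at (0,-1) {$a'$}; \node at (2,1) {$a$};  \node at (4,-1) {$a$};
 \node at (4,1) {$b'$};  \node at (2,-1) {$b$}; \node at (0,1) {$b$};
\end{scope}
\node at (11.6,0) {$\longmapsto$};
\begin{scope}[shift={(12.7,0)}]
 \draw[->] (0,-0.6) -- (2.4,-0.6);
 \draw[<-] (0,0.6) -- (2.4,0.6);
 \draw[dashed] (1.2,-0.6) -- (1.2,0.6);
\end{scope}
\end{tikzpicture}
\caption{Left clasps and their chord. For right clasps, reverse all arrows.}
\label{fig:clasp}
\end{figure}

In each clasp let $a,b$ be the two overpassing arcs, and let $a',b'$ be the
arcs that continue them beyond the undercrossings. We need three
observations.

\begin{enumerate}
\item[(i)] Two chords whose ends alternate along $C$ lie on opposite sides of
$C$, by the Jordan curve theorem.

\item[(ii)] A chord lies on the same side of both its strands, so these run
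in opposite directions. The strands trade places at a crossing. Hence the
bigon of a left clasp is to the right of both strands, and the bigon of a
right clasp is to the left of both.

\item[(iii)] Each strand of a clasp passes under exactly once, so the
undercrossings of the diagram correspond, in cyclic order, to the ends of the
chords. Since the two strands run in opposite directions, either both pass
over first or both pass under first. Thus, going round $K$ in a suitable
direction, we read $a,a',\dots,b,b',\dots$
\end{enumerate}

\section{Alexander matrices}

Put $\Lambda=\Z[t,t^{-1}]$ and $z^2=t+t^{-1}-2=-(1-t)(1-t^{-1})$. The
\textit{Alexander module} of $K$ is the first homology of the infinite cyclic
cover of its complement. An \textit{Alexander matrix} is any presentation
matrix of this $\Lambda$-module, for instance $tM-M^\top$ with $M$ a Seifert
matrix. If the presentation has $k$ generators, the \textit{Alexander ideal}
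$I_m(K)$, $m\ge1$, is generated by the minors of size $k-m+1$ (it is
$\Lambda$ if $m>k$). It does not depend on the presentation
\cite[Ch.~6]{Lik}.

We use the classical Wirtinger presentation of the Alexander module
\cite[Ch.~9]{BZ}. Its generators are the arcs of a diagram, one of which is
set equal to zero. Each crossing gives the relation
\begin{equation}\label{eq:W}
  r-x=t\,(l-x),
\end{equation}
where $x$ is the overpassing arc, and $l$ and $r$ are the arcs that end on
its left and on its right. (The opposite convention exchanges $t$ and
$t^{-1}$, which affects none of our statements.)

The \textit{jump} at an undercrossing is the outgoing arc minus the incoming
one. Every arc is a sum of consecutive jumps, starting from the zero arc. So
we may take the jumps as generators in place of the arcs, with the one extra
relation that their total is zero.

\begin{lemma}\label{lemma1}
A bipartite knot has an Alexander matrix with entries in $\Z[z^2]$.
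\end{lemma}

\begin{proof}
Put $\tau=t$ for a left clasp and $\tau=t^{-1}$ for a right one. By (ii), the
relations \eqref{eq:W} at the two crossings of the clasp are
$$
  a-b=\tau(a'-b),\qquad b-a=\tau(b'-a).
$$
Taking their sum and rewriting the first, we get the equivalent pair
\begin{equation}\label{eq:clasp}
  (a'-a)+(b'-b)=0,\qquad a'-a=(1-\tau)(a'-b).
\end{equation}

The first equation says that the jumps at the two ends of a chord are
opposite. This leaves one generator $a'-a$ for each chord, and makes the
relation on the total of the jumps redundant.

Consider the second equation. The ends of our chord cut $C$ into two open
halves, and by (iii) the difference $a'-b$ is, up to sign, the sum of the
jumps in one of them. A chord with both ends in that half contributes zero. A
chord with exactly one end there contributes plus or minus its generator, and
by (i) it lies on the opposite side of $C$ from ours.

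So, if $u$ and $v$ are the columns of generators of the left and of the right
clasps, the remaining relations are
\begin{equation}\label{eq:uv}
  u=(1-t)Pv,\qquad v=(1-t^{-1})Qu
\end{equation}
for some integer matrices $P$ and $Q$. Eliminating $u$ leaves the generators
$v$ and the square Alexander matrix $I+z^2QP$, where $I$ is the identity.
(If $v$ is empty, the module is zero and the matrix $(1)$ presents it.)
\end{proof}

For example, two chords with alternating ends give the $1\times1$ matrices
$1\pm z^2$, those of the trefoil and the figure-eight knot.

\begin{lemma}\label{lemma2}
If an ideal $J\subset\Lambda$ is generated by elements of $\Z[z^2]$ and
contains $1+t$, then $J=\Lambda$.
\end{lemma}

\begin{proof}
Let $\partial=d/dt$. Then $\partial(z^2)=t^{-2}(t-1)(t+1)$ lies in $J$. By
the chain rule $\partial$ takes each generator into $J$, so by the Leibniz
rule $\partial J\subset J$. Hence $1=\partial(1+t)\in J$.
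\end{proof}

\section{Main result}

\begin{theorem}[Duzhin and Shkolnikov]
For every bipartite knot $K$ and every $m\ge1$, either $I_m(K)=\Lambda$ or
$1+t\notin I_m(K)$.
\end{theorem}

\begin{proof}
The minors of the matrix in Lemma~\ref{lemma1} lie in $\Z[z^2]$, so
Lemma~\ref{lemma2} applies to $I_m(K)$.
\end{proof}

\begin{coroll}
The pretzel knot $P(3,3,-3)=9_{46}$ has no matched diagram.
\end{coroll}

\begin{proof}
This knot has the Seifert matrix
$M=\left(\begin{smallmatrix}3&2\\1&0\end{smallmatrix}\right)$
\cite[Ch.~6]{Lik}, so $I_2=\langle 3t-3,\,2t-1,\,t-2\rangle$. The ideal
contains $(2t-1)-(t-2)=1+t$. It is proper, because all three generators are
divisible by $3$ at $t=-1$.
\end{proof}

Eleven more table knots are excluded in \cite{DS} in the same way, using
tabulated values of their ideals.

\section{Behind the proof}

The chord diagram, the statements of both lemmas and the form $I+z^2B$ of the
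matrix are due to Duzhin and Shkolnikov \cite{DS}. Only the proofs differ
here.

The local computation has precedents. Pavlikova \cite{Pav} writes down the
Wirtinger relations of a clasp in order to study second Alexander ideals; she
quotes the theorem without reproving it. Liu \cite{Liu} computes how
Alexander colorings pass through an antiparallel full twist, which is
equivalent to \eqref{eq:clasp}. Mostovoy and Polyak \cite[Prop.~4]{MP} express
the Alexander polynomial of any knot given by a clasp diagram as the
determinant of a matrix of the same shape as the system \eqref{eq:uv}. They
derive it from a Seifert surface.

Lemma~\ref{lemma2} rests on the fact that $t=-1$ is a critical point of
$t+t^{-1}$. First-order behavior at this point also appears in \cite{Liu}, as
an obstruction to lifting Fox $3$-colorings. Liu shows that this obstruction
vanishes for bipartite knots, using the Seifert matrix of \cite{DS}.

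What shortens the argument is the choice of jumps as generators. The two
jumps of a clasp cancel, so each clasp sees only clasps on the other side of
$C$. One side contributes the factor $1-t$, the other contributes $1-t^{-1}$,
and their product is $-z^2$.

\begin{thebibliography}{9}

\bibitem{BZ} G.~Burde, H.~Zieschang, \textit{Knots}, 2nd ed., de Gruyter,
2003.

\bibitem{DS} S.~Duzhin, M.~Shkolnikov, \textit{Bipartite knots}, Fund. Math.
\textbf{225} (2014), 95--102; arXiv:1105.1264.

\bibitem{Kir} R.~Kirby (ed.), \textit{Problems in low-dimensional topology},
in: Geometric Topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.2, 1997.

\bibitem{LL} L.~Lewark, A.~Lobb, \textit{New quantum obstructions to
sliceness}, arXiv:1501.07138.

\bibitem{Lik} W.\,B.\,R.~Lickorish, \textit{An Introduction to Knot Theory},
Springer, 1997.

\bibitem{Liu} W.~Liu, \textit{A lifting defect for oriented $t_3$ and
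$\bar t_6$ moves}, arXiv:2610.34831.

\bibitem{MP} J.~Mostovoy, M.~Polyak, \textit{Encoding knots by clasp
diagrams}, arXiv:1911.02791.

\bibitem{Pav} A.~Pavlikova, \textit{Carrick mat and further development of
bipartite knots}, arXiv:2103.17254.

\end{thebibliography}

\end{document}
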